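\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathsf E\,}
\newcommand{\Prob}{\mathsf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ot}{\widetilde O}

\title{Sharp asymptotics and limit laws for the face numbers of random polytopes in the Clifford torus and in products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the convex hull of $N$ uniform random points, or of a Poisson process with $N$ points on average, in a product of $m\ge2$ spheres. For every $k\ge1$ the expectation and the variance of the number of $k$-faces are shown to equal $N$ times a polynomial in $\ln N$, up to an error $O(N^{1-\delta})$. The degrees of these polynomials are determined, and a central limit theorem is proved in both models. For the Clifford torus in $\mathbb E^4$ the expected mean valence of a vertex is $\frac{128}{3\pi^2}\ln N+\mathrm{const}+O(N^{-\delta})$.
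\end{abstract}

\section{Introduction}

The Clifford torus $T^2=S^1\times S^1\subset\mathbb E^4$ lies in a three-dimensional sphere. The convex hull of a finite subset of $T^2$ therefore describes the Delaunay triangulation of this subset in the sphere. N.~Dolbilin and M.~Tanemura simulated this hull for a Poisson process with $N$ points on average (see the account in \cite{mag}). For the mean valence $\bar v$ of a vertex they found the regression
\begin{equation}\label{reg}
\bar v\approx-2.419308+9.971915\log_{10}N .
\end{equation}
A.~Magazinov \cite{mag} proved that $\E\bar v$ lies between two constant multiples of $\ln N$, and that the expected numbers of edges, 2-faces and facets lie between two constant multiples of $N\ln N$.

Logarithmic factors of the same origin are known in related models. O.~Devillers, J.~Erickson and X.~Goaoc \cite{deg} used empty axis-parallel ellipses to show that the Delaunay triangulation of $N$ random points on a cylinder has expected size of order $N\ln N$. F.~Besau, A.~Gusakova and C.~Th\"ale \cite{bgt} found the order of the expected number of facets for uniform and block-beta points in a product of balls. These results also determine orders of magnitude only. For points on the boundary of a single smooth convex body, where no logarithm appears, M.~Reitzner and M.~Sonnleitner \cite{rs} proved that the variances of the face numbers have order $N$ in dimension at least four, and obtained a central limit theorem. We know of no asymptotic constant, variance asymptotics or limit law for the torus.

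This paper gives all three, for faces of every dimension and for every product of at least two spheres. In particular, a formula of the shape \eqref{reg} holds with an error $O(N^{-\delta})$, and its slope is
$$\frac{128\ln 10}{3\pi^2}=9.954\ldots$$

The proof works with pairs of points instead of facets. A pair fixes a length scale in each factor, and both the expectation and the nonlinear part of the variance are integrals over pairs. The integrand converges at a power rate when any one of the scales tends to zero, which forces a polynomial in $\ln N$. The variance is bounded from below by means of a bistellar flip. The normal approximation then follows from the general inequalities of S.~Chatterjee \cite{cha} and of G.~Last, G.~Peccati and M.~Schulte \cite{lps}.

\section{Notation and main results}

Fix integers $m\ge2$ and $d_1,\dots,d_m\ge1$. Put $d=d_1+\dots+d_m$ and $n=d+m$, and consider the product of unit spheres
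$$M=S^{d_1}\times\dots\times S^{d_m}\subset\mathbb E^n .$$
Let $|M|$ be its volume and $\mu$ the uniform probability measure on $M$. Subscripts denote the $m$ blocks of a point of $M$ or of $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$. Superscripts enumerate points. The volume of the unit ball of $\R^j$ is $\kappa_j$.

Let $\cP_N$ be the Poisson process of intensity $N\mu$. For an integer $N$, let $\cX_N$ consist of $N$ independent points with law $\mu$. Hyperplanes meet $M$ in null sets, so both sets are almost surely in general position. Write $f_k(X)$ for the number of $k$-faces of $\conv X$. Every point of $X\subset M$ is a vertex, so $f_0(X)=|X|$. The mean valence is $\bar v=2f_1(\cP_N)/f_0(\cP_N)$, with $\bar v=0$ for the empty set.

The letters $c,C,\delta$ denote positive constants which depend only on $d_1,\dots,d_m$ and may change from line to line. The symbol $\Ot(g)$ means $O(g\ln^CN)$. All asymptotics refer to $N\to\infty$.

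\begin{theorem}\label{t1}
For each $1\le k\le n-1$ there is a polynomial $p_k$ of degree $m-1$, with leading coefficient $A_k>0$, such that both $\E f_k(\cP_N)$ and $\E f_k(\cX_N)$ equal
$$N p_k(\ln N)+O(N^{1-\delta}).$$
For facets,
\begin{equation}\label{A}
A_{n-1}=\frac{\Delta}{(m-1)!\,n(n-1)\,d_1\cdots d_m\,\kappa_d^{\,n-1}},
\end{equation}
where
$$\Delta=\int\limits_{(S^{d-1})^n}\Bigl|\det\bigl(\theta^j,|\theta^j_1|^2,\dots,|\theta^j_m|^2\bigr)_{j=1}^n\Bigr|\,d\theta^1\cdots d\theta^n$$
and $d\theta$ is the surface measure on $S^{d-1}\subset\R^d$.
\end{theorem}

\begin{theorem}\label{t2}
Let $M=T^2$. There is a constant $b$ such that, in both models,
$$\E f_3=\frac{64}{3\pi^2}N\ln N+bN+O(N^{1-\delta}),$$
and $\E f_2=2\,\E f_3+o(1)$, $\E f_1=\E f_3+N+o(1)$. Moreover,
$$\E\bar v=\frac{128}{3\pi^2}\ln N+2b+2+O(N^{-\delta}).$$
\end{theorem}

\begin{remark}
In \cite{mag} the parameter is the rate $\lambda=N/(4\pi^2)$ per unit area. In this notation $\E f_3\sim\frac{256}{3}\lambda\ln\lambda$.
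\end{remark}

\begin{theorem}\label{t3}
For each $1\le k\le n-1$ there is a polynomial $q_k$ of degree $m-1$, with positive leading coefficient, such that
\begin{align*}
\Var f_k(\cX_N)&=N\,q_k(\ln N)+O(N^{1-\delta}),\\
\Var f_k(\cP_N)&=N\,\bigl((p_k+p_k')^2+q_k\bigr)(\ln N)+O(N^{1-\delta}).
\end{align*}
\end{theorem}

\begin{remark}
The two models thus have variances of different orders. On $T^2$, $\Var f_3(\cX_N)$ is asymptotic to a positive multiple of $N\ln N$, whereas $\Var f_3(\cP_N)\sim\frac{4096}{9\pi^4}N\ln^2N$.
\end{remark}

For a random variable $W$, let $\mathsf d(W)$ be the Wasserstein distance between $(W-\E W)/\sqrt{\Var W}$ and a standard normal variable.

\begin{theorem}\label{t4}
For each $1\le k\le n-1$, both $\mathsf d(f_k(\cP_N))$ and $\mathsf d(f_k(\cX_N))$ are $\Ot(N^{-1/2})$.
\end{theorem}

\begin{theorem}\label{t5}
The mean valence satisfies $\mathsf d(\bar v)=\Ot(N^{-1/2})$ and
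$$\E\bar v=2p_1(\ln N)+O(N^{-\delta}),\qquad
\Var\bar v=\frac4N\bigl((p_1')^2+q_1\bigr)(\ln N)+O(N^{-1-\delta}).$$
\end{theorem}

\begin{remark}
All coefficients of $p_k$ and $q_k$ are obtained as convergent integrals. We do not evaluate $b$ or the coefficients of $q_k$ in closed form. The exponent $\delta$ and the powers of the logarithm in Theorems \ref{t4} and \ref{t5} are not optimized.
\end{remark}

\section{Integral expressions for the expectation and the variance}

From now on $k$ is fixed. A \emph{cap} is a set $M\cap\{\ell\ge0\}$, given together with a nonzero affine function $\ell$ on $\mathbb E^n$. The cap is \emph{$Y$-empty} if $\ell\le0$ on $Y$.

Let $\chi$ be the Euler characteristic with compact support. It is additive on finite Boolean combinations of half-spaces, and it equals $(-1)^j$ on a nonempty relatively open convex polyhedron of dimension $j$ (see \cite[Chapter 4]{vdd}). For a finite $X\subset M$ and an affinely independent $\sigma\subset X$ with $|\sigma|=k+1$, put
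$$K_\sigma(X)=\{\ell\ne0:\ \ell=0\text{ on }\sigma,\ \ell<0\text{ on }X\setminus\sigma\},\qquad
F(X)=(-1)^{n-k}\sum_\sigma\chi(K_\sigma(X)).$$
If $X\ne\sigma$, then $K_\sigma(X)$ is open and convex in a space of dimension $n-k$. Hence $F(X)=f_k(X)$ when $X$ is in general position and $|X|>n$. If $X=\sigma$, then $F(X)\in\{0,2\}$. The event $|\cP_N|\le n$ has exponentially small probability, so it suffices to prove the theorems for $F$.

For a finite set $Q$ disjoint from $Y$ define
$$D_QF(Y)=\sum_{Q'\subset Q}(-1)^{|Q\setminus Q'|}F(Y\cup Q').$$
We write $D_x$ and $D_{xy}$ when $Q=\{x\}$ and $Q=\{x,y\}$.

\begin{lemma}\label{local}
If no $Y$-empty cap contains $Q$, then $D_QF(Y)=0$. In general
$$|D_QF(Y)|\le2^{|Q|+1}(|Q|+R)^{k+1},$$
where $R$ is the number of points of $Y$ lying in $Y$-empty caps that contain $Q$.
\end{lemma}

\begin{proof}
Fix $\sigma\subset Y\cup Q$. It contributes to the terms with $Q'\supset\sigma\cap Q$. The indicator of $K_\sigma(Y\cup Q')$ is the indicator of $K_\sigma(Y\cup\sigma)$ times $\prod_{x\in Q'\setminus\sigma}\mathbf 1\{\ell(x)<0\}$. By additivity of $\chi$, the total contribution of $\sigma$ is
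$$\pm\chi\bigl(\{\ell\in K_\sigma(Y\cup\sigma):\ \ell\ge0\text{ on }Q\}\bigr).$$
Every $\ell$ in this set defines a $Y$-empty cap containing $Q\cup\sigma$. Finally, a contribution is a sum of at most $2^{|Q|}$ terms of modulus at most $2$.
\end{proof}

Let $\xi_{xy}(Y)\ge0$ be the part of the sum defining $F(Y\cup\{x,y\})$ that comes from the sets $\sigma\supset\{x,y\}$. Apart from degenerate cases, it counts the $k$-faces containing $x$ and $y$. Call $G=\xi_{xy}$ and $G=D_{xy}F$ the \emph{pair functionals}. Both have the following properties.
\begin{itemize}
\item[(P1)] $G(Y)=0$ if no $Y$-empty cap contains $x,y$.
\item[(P2)] $G(Y\cup\{z\})=G(Y)$ if no $Y$-empty cap contains $x,y,z$.
\item[(P3)] $|G(Y)|\le C(1+|Y|)^n$.
\item[(P4)] For $Y\cup\{x,y\}$ in general position, $G(Y)$ is determined by the signs of the determinants $\det(1,z^j)_{j=0}^n$, where $z^0,\dots,z^n\in Y\cup\{x,y\}$.
\end{itemize}
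For $\xi_{xy}$ they follow from the definition. For $D_{xy}F$, properties (P1) and (P2) are Lemma \ref{local} with $|Q|=2$ and $|Q|=3$.

Write $\eta=\cP_N$. For $0\le s\le1$, form $\eta_s$ by keeping each point of $\eta$ with probability $s$ and adding an independent copy of $\cP_{(1-s)N}$. Then $\eta_s$ has the law of $\eta$. We use the Slivnyak--Mecke formula, and the Fock space representation combined with Mehler's formula.

\begin{proposition}[see {\cite{lp}, \cite[Sections 2 and 3]{lps}}]\label{fock}
For measurable $h\ge0$ and square-integrable $W(\eta)$,
\begin{gather*}
\E\sum^{\ne}_{x^1,\dots,x^q\in\eta}h\bigl(x^1,\dots,x^q,\eta\setminus\{x^1,\dots,x^q\}\bigr)=N^q\int\E h(x^1,\dots,x^q,\eta)\,d\mu^q,\\
\E W(\eta)W(\eta_s)=\sum_{q\ge0}\frac{s^qN^q}{q!}\int\bigl(\E D_{\{x^1,\dots,x^q\}}W(\eta)\bigr)^2d\mu^q .
\end{gather*}
\end{proposition}

Put $\Phi(N)=\E F(\cP_N)$ and
\begin{equation}\label{S}
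S(N)=\sum_{q\ge2}\frac{N^q}{q!}\int\bigl(\E D_{\{x^1,\dots,x^q\}}F(\eta)\bigr)^2d\mu^q .
\end{equation}
For $x,y\in M$ define
$$\varphi_1=\frac{\E\xi_{xy}(\eta)}{k(k+1)},\qquad
\varphi_2=\int_0^1(1-s)\,\E\bigl[D_{xy}F(\eta)\,D_{xy}F(\eta_s)\bigr]\,ds .$$

\begin{lemma}\label{integral}
We have $\Phi(N)=N^2\int\varphi_1\,d\mu^2$ and $S(N)=N^2\int\varphi_2\,d\mu^2$. For every real $\beta$,
\begin{equation}\label{var}
\Var\bigl(F(\eta)-\beta|\eta|\bigr)=N(\Phi'(N)-\beta)^2+S(N).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the Slivnyak--Mecke formula, since $\sigma$ contains $k(k+1)$ ordered pairs. For the second, apply Proposition \ref{fock} to $W=D_{xy}F$ and use $\int_0^1(1-s)s^q\,ds=1/((q+1)(q+2))$.

Differentiation of the series $\Phi(N)=\sum_le^{-N}N^l\,\E F(\cX_l)/l!$ gives
\begin{equation}\label{der}
\Phi'(N)=\int\E D_xF(\eta)\,d\mu,\qquad\Phi''(N)=\int\E D_{xy}F(\eta)\,d\mu^2 .
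\end{equation}
By symmetry $\E D_xF(\eta)$ does not depend on $x$, so it equals $\Phi'(N)$. Proposition \ref{fock} with $s=1$ now gives \eqref{var}.
\end{proof}

\section{Estimates for the pair functionals}

Let $\rho_i(x,y)$ be the spherical distance between $x_i$ and $y_i$, and let $v(x,y)=\prod_i\rho_i(x,y)^{d_i}$. Fix $x,y$ with $r_i=\rho_i(x,y)\in(0,\pi)$ for all $i$, and put
$$r=(r_1,\dots,r_m),\qquad\tau=Nv(x,y)/|M| .$$
By symmetry $\varphi_1$ and $\varphi_2$ are functions of $(r,\tau)$.

Give the point $(\exp_{x_i}(r_iz_i))_i\in M$ the coordinates $z\in\R^d$, where $r_i|z_i|<\pi$. Then $x=0$, and after rotations $y=e=(e_1,\dots,e_m)$ with fixed unit vectors $e_i$. The process $\eta$ has density $\tau\omega_r(z)$, where
$$\omega_r(z)=\prod_i\Bigl(\frac{\sin r_i|z_i|}{r_i|z_i|}\Bigr)^{d_i-1}\mathbf 1\{r_i|z_i|<\pi\}\le1 .$$
Up to an invertible affine map of $\mathbb E^n$, the point with coordinates $z$ is
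$$\Psi_r(z)=\Bigl(\frac{\sin r_i|z_i|}{r_i|z_i|}\,z_i,\ \frac{1-\cos r_i|z_i|}{r_i^2}\Bigr)_{i=1}^m .$$
This formula extends continuously to $r\in[0,\pi]^m$, and $\Psi_0(z)=(z_i,|z_i|^2/2)_i$. Put
$$V(z)=\prod_i\max(1,|z_i|)^{d_i},\qquad U_L=\{V\le L\}\subset B_L=\{z:|z_i|\le L\text{ for all }i\}.$$
A dyadic decomposition in each $|z_i|$ shows that $\vol U_L\le CL\ln^mL$ for $L\ge2$.

For each $i$ and each integer $j$ with $2^j\le\pi$, fix a maximal $(2^j/10)$-separated subset of $S^{d_i}$. The open balls of radius $2^j/10$ about its points are the \emph{standard balls of level $j$}. A \emph{standard box} is a product of standard balls, one in each factor. The next two lemmas are elementary and are proved in the Appendix.

\begin{lemma}\label{box}
Every cap is connected. Let a cap $\{\ell\ge0\}$ contain points $x,y,z$, not necessarily distinct, and let $s_i=\max(\rho_i(x,y),\rho_i(x,z))>0$ for all $i$. Then $\ell>0$ on a standard box with levels $\lfloor\log_2s_i\rfloor$ which is contained in the product of the balls $B(x_i,2s_i)$. This box has measure at least $c\prod s_i^{d_i}$. For given $x$ and given levels, at most $C$ boxes can occur.
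\end{lemma}

\begin{lemma}\label{slab}
For all $r\in(0,\pi)^m$, $L\ge1$, $h>0$ and every hyperplane $H$,
$$\int_{B_L}\mathbf 1\{\operatorname{dist}(\Psi_r(z),H)\le h\}\,\omega_r(z)\,dz\le CL^dh^{1/2}.$$
\end{lemma}

For $L\ge2^d$, let $\Omega_L$ be the event that every $(\eta\cap U_L)$-empty cap containing $x,y$ lies in $U_L$.

\begin{lemma}\label{stab}
Let $G$ be a pair functional and $Z$ a set of at most $n$ further points.
\begin{enumerate}
\item[\rm1.] $\Prob(\Omega_L^c)\le C(\ln L)^me^{-c\tau L}$, and $G(\eta\cup Z)=G((\eta\cup Z)\cap U_L)$ on $\Omega_L$.
\item[\rm2.] $\|G(\eta\cup Z)\|_4\le C\tau^{-1/10}e^{-c\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a cap contains $x,y$ and leaves $U_L$. Being connected, it contains a point $z$ with $V(z)=2^{-d}L$. The box given by Lemma \ref{box} lies in $U_L$, and its $N\mu$-measure is at least $c\tau L$. Since $r_i\le s_i\le Lr_i$, at most $C\ln^mL$ boxes can occur. On $\Omega_L^c$ one of them contains no point of $\eta$, which gives the probability bound. On $\Omega_L$ the points outside $U_L$ can be added one at a time without changing $G$, by (P2).

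For statement 2, put $L_j=2^dj\max(1,\tau^{-1})$ and let $J\ge1$ be the first $j$ for which $\Omega_{L_j}$ holds. Then $\Prob(J>j)\le C(\ln L_j)^me^{-cj}$. On $\{J=j\}$, property (P3) gives $|G|\le C(1+|\eta\cap U_{L_j}|)^n$, and $|\eta\cap U_{L_j}|$ is Poisson with mean at most $Cj(1+\tau)\ln^mL_j$. Summing over $j$ with the Cauchy--Schwarz inequality, we get
$$\|G\|_8\le C(1+\tau)^C(1+|\ln\tau|)^C .$$
By (P1) and Lemma \ref{box} with $z=x$, we have $\Prob(G\ne0)\le Ce^{-c\tau}$. It remains to use $\|G\|_4\le\|G\|_8\,\Prob(G\ne0)^{1/8}$.
\end{proof}

\begin{lemma}\label{holder}
Let $\varphi$ be $\varphi_1$ or $\varphi_2$, and let $w(\tau)=\tau^{-1/2}e^{-c\tau}$ with a suitable $c$. Then $|\varphi(r,\tau)|\le Cw(\tau)$. If $r$ and $r'$ differ only in the $i$-th coordinate and $r_i,r_i'\le\varepsilon$, then
$$|\varphi(r,\tau)-\varphi(r',\tau)|\le C\varepsilon^\delta w(\tau).$$
\end{lemma}

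\begin{proof}
By Lemma \ref{stab}, the variables $\xi_{xy}(\eta)$ and $D_{xy}F(\eta)D_{xy}F(\eta_s)$ have $L^2$-norm at most $C\tau^{-1/5}e^{-c\tau}$. This proves the first bound. Let $a>0$ be a small constant. The same estimate proves the second bound if $\varepsilon$ is bounded away from zero or if $\tau\notin[\varepsilon^a,\varepsilon^{-a}]$.

In the remaining case it suffices, by the Cauchy--Schwarz inequality, to couple the models $r$ and $r'$ so that these variables coincide with probability at least $1-C\varepsilon^\delta$, uniformly in $s$.

Put $L=\varepsilon^{-2a}$. As $\tau L\ge\varepsilon^{-a}$, the event $\Omega_L$ fails for $\eta$ or $\eta_s$ in either model with probability at most $C\varepsilon$. On $B_L$ we have $|\omega_r-\omega_{r'}|\le C\varepsilon^2L^2$. So the two versions of the pair $(\eta,\eta_s)$ can be made to coincide in $B_L$, except with probability $C\tau L^{d+2}\varepsilon^2$. By (P4), it remains to compare the signs of $\det(1,\Psi_r(z^j))_{j=0}^n$ and $\det(1,\Psi_{r'}(z^j))_{j=0}^n$ for distinct points
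$$z^0,\dots,z^n\in\{0,e\}\cup\bigl((\eta\cup\eta_s)\cap B_L\bigr).$$
On $B_L$ we have $|\Psi_r|\le CL^2$ and $|\Psi_r-\Psi_{r'}|\le C\varepsilon^2L^4$. Thus the two determinants differ by at most $C\varepsilon^2L^{2n+2}$.

Order each tuple so that $0$ and $e$, if present, come first. The modulus of the first determinant is the product over $j=1,\dots,n$ of the distances from $\Psi_r(z^j)$ to the affine hull of the preceding points. We have $|\Psi_r(e)-\Psi_r(0)|\ge c$. By the Slivnyak--Mecke formula and Lemma \ref{slab}, the expected number of tuples in which some other distance is at most $\varepsilon^{1/n}$ does not exceed
$$C(1+\tau L^d)^{n+1}\varepsilon^{1/(2n)} .$$
If there is no such tuple, all the determinants have modulus at least $c\varepsilon$. For small $a$ and $\varepsilon$, none of them then changes sign, and the exceptional probabilities add up to at most $C\varepsilon^{1/(4n)}$.
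\end{proof}

In particular, $\varphi(0,\tau)=\lim_{r\to0}\varphi(r,\tau)$ exists. The leading terms of integrals like the next one are classical in the theory of random polytopes \cite{aw,bgt}. We need all the logarithmic terms.

\begin{lemma}\label{mellin}
Let $g(u,\tau)$ be a measurable function on $(0,1)^m\times(0,\infty)$ with $|g|\le Cw(\tau)$. Suppose that
$$|g(u,\tau)-g(u',\tau)|\le C\max(u_i,u_i')^\delta w(\tau)$$
whenever $u$ and $u'$ differ only in the $i$-th coordinate. Then, as $\Lambda\to\infty$,
$$\Lambda\int_{(0,1)^m}g(u,\Lambda u_1\cdots u_m)\,du=P(\ln\Lambda)+O(\Lambda^{-\gamma}),\qquad\gamma=\frac\delta{2m}.$$
Here $P$ is a polynomial of degree at most $m-1$, whose coefficient of degree $m-1$ is $\frac1{(m-1)!}\int_0^\infty g(0,\tau)\,d\tau$.
\end{lemma}

\begin{proof}
By the Cauchy criterion $g$ extends to $u\in[0,1)^m$ with the same bounds. For $I\subset\{1,\dots,m\}$, let $u_I$ be $u$ with the coordinates outside $I$ replaced by zero, and let $a=\prod_{i\in I}u_i$. Then
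$$g=\sum_Ig_I,\qquad g_I(u_I,\tau)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}g(u_{I'},\tau).$$
For every $i\in I$, the function $g_I$ is a sum of differences in the $i$-th coordinate. Hence $|g_I|\le Cu_i^\delta w(\tau)$ for every $i\in I$, and so $|g_I|\le Ca^{2\gamma}w(\tau)$.

If $|I|=m$, use $w(\tau)\le C\tau^{-1-\gamma}$. The contribution of $g_I$ is at most $C\Lambda^{-\gamma}\int a^{\gamma-1}du=O(\Lambda^{-\gamma})$.

Let $p=m-|I|\ge1$. A product of $p$ independent uniform variables on $(0,1)$ has density $\ln^{p-1}(1/t)/(p-1)!$. So $g_I$ contributes
$$\int_{(0,1)^I}\frac{du_I}a\int_0^{\Lambda a}g_I(u_I,\tau)\,\frac{\ln^{p-1}(\Lambda a/\tau)}{(p-1)!}\,d\tau .$$
If the upper limit $\Lambda a$ is replaced by $\infty$, this becomes a polynomial in $\ln\Lambda$ of degree at most $p-1$, with absolutely convergent coefficients. For $\tau>\Lambda a$ we have $|\ln(\Lambda a/\tau)|^{p-1}\le C(\tau/\Lambda a)^\gamma$, so the replacement costs $O(\Lambda^{-\gamma})$. Only $I=\emptyset$ contributes to the degree $m-1$.
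\end{proof}

\begin{corollary}\label{poly}
There are polynomials $p_k,q_k$ of degree at most $m-1$ such that
$$\Phi(N)=Np_k(\ln N)+O(N^{1-\delta}),\qquad S(N)=Nq_k(\ln N)+O(N^{1-\delta}).$$
The coefficient of degree $m-1$ in $p_k$ is
\begin{equation}\label{Ak}
A_k=\frac{\kappa_{d_1}\cdots\kappa_{d_m}}{(m-1)!}\int_0^\infty\varphi_1(0,\tau)\,d\tau .
\end{equation}
\end{corollary}

\begin{proof}
Under $\mu^2$ the vector $r$ has density $|M|^{-1}\prod_id_i\kappa_{d_i}\sin^{d_i-1}r_i$. Put
$$u_i=(r_i/\pi)^{d_i},\qquad\Lambda=\frac{N\pi^d}{|M|},\qquad g(u,\tau)=\varphi(r,\tau)\prod_i\kappa_{d_i}\Bigl(\frac{\sin r_i}{r_i}\Bigr)^{d_i-1}.$$
Then $N^2\int\varphi\,d\mu^2=N\Lambda\int g(u,\Lambda u_1\cdots u_m)\,du$. Apply Lemmas \ref{integral}, \ref{holder} and \ref{mellin}.
\end{proof}

\section{The leading coefficients}

\begin{lemma}\label{positive}
$A_k>0$ for $1\le k\le n-1$.
\end{lemma}

\begin{proof}
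Let $u_i$ be the midpoint of the shortest arc from $x_i$ to $y_i$. The affine function
$$\ell(z)=m-\sum_i\frac{1-\langle z_i,u_i\rangle}{1-\cos(r_i/2)},\qquad z\in M,$$
vanishes at $x$ and $y$. Its cap lies in $\prod B(u_i,Cr_i)$. So $[x,y]$ is an edge of $\conv(\eta\cup\{x,y\})$ with probability at least $e^{-C\tau}$. If also $|\eta|\ge n$, this edge lies in a $k$-face. When $r\to0$ with $\tau$ fixed, $N\to\infty$. Therefore $k(k+1)\varphi_1(0,\tau)\ge e^{-C\tau}$.
\end{proof}

An \emph{ellipsoid} will mean a set $\{z\in\R^d:\sum_i|z_i-u_i|^2/\alpha_i^2\le1\}$. Its volume is $\kappa_d\prod\alpha_i^{d_i}$, and $\Psi_0$ maps its boundary into a hyperplane. Almost every $n$-tuple of points lies on the boundary of at most one ellipsoid. Let $\mathcal V(z^1,\dots,z^n)$ be the volume of this ellipsoid, or $\infty$ if there is none.

\begin{lemma}\label{facets}
$A_{n-1}$ is given by \eqref{A}.
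\end{lemma}

\begin{proof}
Let $k=n-1$. Denote by $C^\pm$ the two caps bounded by the hyperplane through the points with coordinates $0,e,z^3,\dots,z^n$. By the Slivnyak--Mecke formula,
$$\varphi_1(r,\tau)=\frac{\tau^{n-2}}{n!}\int\sum_\pm\exp\Bigl(-\tau\int_{C^\pm}\omega_r\Bigr)\prod_{j=3}^n\omega_r(z^j)\,dz^j .$$
Lemma \ref{box} gives $\int_{C^\pm}\omega_r\ge cV(z^j)$ for each $j$. So the integrand is at most $2\prod_je^{-c\tau V(z^j)/n}$, which is integrable.

Let $r\to0$. For almost all $z^3,\dots,z^n$, the normalized functions $\ell\circ\Psi_r$ defining the two caps converge locally uniformly to $\pm(c_0-\sum w_i|z_i-u_i|^2)$, with all $w_i\ne0$. Each of the two limiting regions is an ellipsoid or has infinite volume. In the second case $\int_{C^\pm}\omega_r\to\infty$ by Fatou's lemma. In the first case the cap is connected, contains $0$, and for small $r$ misses the boundary of a fixed large $B_L$. Then $\int_{C^\pm}\omega_r$ tends to the volume of the ellipsoid. By dominated convergence and integration in $\tau$,
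\begin{equation}\label{J}
\int_0^\infty\varphi_1(0,\tau)\,d\tau=\frac J{n(n-1)},\qquad J=\int\mathcal V(0,e,z^3,\dots,z^n)^{1-n}\,dz^3\cdots dz^n .
\end{equation}

To find $J$, we compute in two ways the integral
$$K=\int\mathbf 1\{z^1\in[0,1]^d\}\prod_i\mathbf 1\{0<\ln|z_i^2-z_i^1|<1\}\ \mathcal V(z^1,\dots,z^n)^{1-n}\,dz^1\cdots dz^n .$$
For fixed $z^1,z^2$, a translation followed by rotations and dilations of the blocks shows that the integral of $\mathcal V^{1-n}$ over the other points is $J\prod_i|z_i^2-z_i^1|^{-d_i}$. Hence $K=J\prod_id_i\kappa_{d_i}$.

Alternatively, substitute $z_i^j=u_i+\alpha_i\theta_i^j$ with $\theta^j\in S^{d-1}$. At $\alpha=(1,\dots,1)$, a variation of $\theta^j$ moves $z^j$ isometrically along the sphere, and the normal component of the variation of $z^j$ is $\langle\theta^j,du\rangle+\sum_i|\theta_i^j|^2d\alpha_i$. By dilation, for all $\alpha$,
$$dz^1\cdots dz^n=\Bigl(\prod_i\alpha_i^{d_i}\Bigr)^{n-1}\bigl|\det(\theta^j,|\theta_1^j|^2,\dots,|\theta_m^j|^2)_j\bigr|\,du\prod_i\frac{d\alpha_i}{\alpha_i}\prod_jd\theta^j .$$
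The first factor times $\mathcal V^{1-n}$ is $\kappa_d^{1-n}$. The indicators integrate to $1$ against $du\prod d\alpha_i/\alpha_i$. Thus $K=\kappa_d^{1-n}\Delta$. Together with \eqref{Ak} and \eqref{J} this gives \eqref{A}.
\end{proof}

The lower bound for the variance uses a single term of \eqref{S}, as do the general bounds of \cite[Section 5]{lps}. We take the term $q=n+1$ and show that its integrand jumps across the following configuration, which is constructed in the Appendix.

\begin{lemma}\label{circuit}
There are an ellipsoid $\cE$ and an $(n-1)$-tuple $Z^\circ$ such that $Q^\circ=\{0,e\}\cup Z^\circ$ lies in $\partial\cE$, any $n$ points of $\Psi_0(Q^\circ)$ are affinely independent, and the relative interiors of $[\Psi_0(0),\Psi_0(e)]$ and $\conv\Psi_0(Z^\circ)$ intersect.
\end{lemma}

\begin{lemma}\label{lower}
$S(N)\ge cN\ln^{m-1}N$ for large $N$.
\end{lemma}

\begin{proof}
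Let $1\le\tau\le2$. For an $(n-1)$-tuple $Z$ put $Q=\{0,e\}\cup Z$ and $H(Z)=\E D_QF(\eta)$. The variable $D_QF(\eta)$ is an alternating sum of the variables $D_{xy}F(\eta\cup Z')$, $Z'\subset Z$. By Lemma \ref{stab} its $L^2$-norm is at most $C$.

Let $\vartheta>0$ be a small constant. Choose $L$ so large that $U_L$ contains a neighbourhood of $\cE$, that $\Prob(\Omega_L^c)<\vartheta$, and that $\exp(-\frac12\vol(U_L\setminus\cE))<\vartheta$. For small $r$ we have $\frac12\le\tau\omega_r\le2$ on $U_L$. So $Y=\eta\cap U_L$ is a thinning of a Poisson process $\bar Y$ of density $2$ in $U_L$, and $Y\not\subset\cE$ with probability at least $1-\vartheta$.

Almost surely, all determinants of $(n+1)$-tuples from $\Psi_0(\bar Y\cup Q^\circ)$ are nonzero, except that of $\Psi_0(Q^\circ)$. Hence there is $\varepsilon>0$ such that, with probability at least $1-\vartheta$, they keep their signs whenever $\Psi_0$ is replaced by $\Psi_r$ with $r\in[0,\varepsilon]^m$ and $Z^\circ$ is moved by at most $\varepsilon$.

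For $r=0$ the exceptional determinant takes both signs near $Z^\circ$, as one sees by moving one point into or out of $\cE$. Choose closed balls $O^+,O^-\subset(\R^d)^{n-1}$, within distance $\varepsilon$ of $Z^\circ$, on which it is positive and negative respectively. These signs persist for $r\in[0,\varepsilon']^m$ with some $0<\varepsilon'\le\varepsilon$.

Take such an $r$ and $Z^\pm\in O^\pm$. Outside an event of probability $3\vartheta$, Lemma \ref{stab} allows us to replace $\eta$ by $Y$, the terms corresponding to proper subsets of $Q^\pm$ agree, and
$$D_{Q^+}F(\eta)-D_{Q^-}F(\eta)=F(Y\cup Q^+)-F(Y\cup Q^-).$$
The exceptional determinant can only affect the facets whose vertices all lie in $Q$. If $Y$ meets $\cE$, then $\Psi_0(Y)$ has points on both sides of the hyperplane of $\Psi_0(Q^\circ)$. There are no such facets, and the difference is zero.

If $Y\cap\cE=\emptyset$, the bipyramid $\conv\Psi_0(Q^\circ)$ is a facet of $\conv\Psi_0(Y\cup Q^\circ)$, and the two signs give its two triangulations. The interior faces of one triangulation are $Z$, $Z\cup\{0\}$ and $Z\cup\{e\}$. Those of the other are the sets $\{0,e\}\cup Z'$ with $Z'\subsetneq Z$. So the difference equals, with a sign that does not depend on $Y$,
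$$\binom{n-1}{k-1}-\mathbf 1\{k=n-2\}-2\cdot\mathbf 1\{k=n-1\}.$$
This number is at least $1$, because $n\ge4$.

Since $\Prob(Y\cap\cE=\emptyset)\ge e^{-2\vol\cE}$, we obtain
$$|H(Z^+)-H(Z^-)|\ge e^{-2\vol\cE}-C\vartheta^{1/2}\ge c$$
for a suitable fixed $\vartheta$. Thus $|H|\ge c/2$ on the whole of $O^+$ or on the whole of $O^-$, and $N^{n-1}\int H^2\,d\mu^{n-1}\ge c$. The term $q=n+1$ of \eqref{S} is therefore at least
\[
cN^2\mu^2\{(x,y):\ r\in(0,\varepsilon']^m,\ 1\le\tau\le2\}\ge cN\ln^{m-1}N.\qedhere
\]
\end{proof}

\section{Proofs of main results}

We begin with bounds that are accurate up to powers of $\ln N$. Call $x$ and $y$ \emph{neighbours} if $v(x,y)\le N^{-1}\ln^2N$. The neighbours of a given point form a set of measure $\Ot(1/N)$. Call an event \emph{overwhelming} if it fails with probability $O(N^{-A})$ for every $A$. Since $|F(X)|\le2|X|^n$, the complements of polynomially many such events make a negligible contribution to all moments below.

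Let $Y$ be $\cP_N$, or $\cX_l$ with $N/3\le l\le3N$. By Lemma \ref{box}, if a $Y$-empty cap contains two points that are not neighbours, then $Y$ misses a standard box of measure at least $cN^{-1}\ln^2N$. There are $N^{O(1)}$ such boxes, so with overwhelming probability this does not happen. By the Chernoff bound, a given point has $\Ot(1)$ neighbours in $Y$ with overwhelming probability. Lemma \ref{local} now shows that, with overwhelming probability, uniformly in fixed $x,y$,
\begin{equation}\label{crude}
|D_xF(Y)|+|D_{xy}F(Y)|=\Ot(1),\qquad D_{xy}F(Y)=0\ \text{ unless $x,y$ are neighbours.}
\end{equation}

We also use the Efron--Stein inequality \cite{ste}: a function $W$ of independent variables satisfies $\Var W\le\frac12\sum_j\E(W-W^{(j)})^2$, where $W^{(j)}$ is obtained by resampling the $j$-th variable.

Let the sets $\cX_l$ be the initial segments of one sequence. Realize $\cP_N$ as $\cX_\nu$, where $\nu$ is an independent Poisson variable with mean $N$. The event $|\nu-N|\le\sqrt N\ln N$ is overwhelming.

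\begin{lemma}\label{depois}
For integer $N$,
$$\|F(\cP_N)-F(\cX_N)-\Phi'(N)(\nu-N)\|_2=\Ot(N^{1/4}).$$
\end{lemma}

\begin{proof}
Put $h(l)=\E F(\cX_{l+1})-\E F(\cX_l)$. By \eqref{crude},
$$h(l+1)-h(l)=\int\E D_{xy}F(\cX_l)\,d\mu^2=\Ot(1/N)\qquad(N/2\le l\le2N).$$
By \eqref{der}, $\Phi'(N)=\E h(\nu)=h(N)+\Ot(N^{-1/2})$. Hence, for $|l-N|\le\sqrt N\ln N$,
$$\E F(\cX_l)-\E F(\cX_N)-\Phi'(N)(l-N)=\Ot(1).$$

Consider $F(\cX_l)-F(\cX_N)$. By \eqref{crude}, resampling any one point changes it by $\Ot(1)$, with overwhelming probability. Suppose that a point $x$ common to both samples is replaced by $x'$. The change is then a telescoping sum of terms $\pm D_{xz}F$ and $\pm D_{x'z}F$, where $z$ runs through the $|l-N|$ points that are not common. With overwhelming probability it vanishes unless some such $z$ is a neighbour of $x$ or $x'$, and the latter has probability $\Ot(|l-N|/N)$. The Efron--Stein inequality gives
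$$\Var(F(\cX_l)-F(\cX_N))=\Ot(\sqrt N).$$
It remains to average over $l=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $\cP_N$, combine Corollary \ref{poly} with Lemmas \ref{positive} and \ref{facets}. Lemma \ref{depois} transfers the result to $\cX_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $m=d=2$, $n=4$ and $\kappa_2=\pi$, so $A_3=\Delta/(12\pi^3)$. Parametrize the circle by an angle $t$. The determinant in $\Delta$ has modulus
$$\tfrac12\bigl|\det(1,\cos t_j,\sin t_j,\cos2t_j)_{j=1}^4\bigr|.$$
Put $\zeta_j=e^{it_j}$ and $\Pi=\prod_{j<l}|\zeta_j-\zeta_l|$. Writing $\cos2t=(\zeta^2+\zeta^{-2})/2$ splits the determinant into two Vandermonde determinants, and the modulus becomes
$$\tfrac18\,\Pi\,\bigl|1-(\zeta_1\zeta_2\zeta_3\zeta_4)^{-1}\bigr|=\tfrac14\,\Pi\,\Bigl|\sin\frac{t_1+t_2+t_3+t_4}2\Bigr| .$$
A common rotation of the four points preserves $\Pi$, and averaging over it replaces the last factor by $2/\pi$. Dyson's integral (see \cite{fw}) states that the mean of $\Pi$ over $[0,2\pi]^4$ is $\Gamma(3)/\Gamma(3/2)^4=32/\pi^2$. Therefore
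$$\Delta=(2\pi)^4\cdot\frac14\cdot\frac2\pi\cdot\frac{32}{\pi^2}=256\pi,\qquad A_3=\frac{64}{3\pi^2}.$$
A simplicial 4-polytope satisfies $f_2=2f_3$ and $f_1=f_3+f_0$. This gives the formulas for $\E f_2$ and $\E f_1$, and shows that $p_1=p_3+1$. The formula for $\E\bar v$ is then a case of Theorem \ref{t5}, proved below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Corollary \ref{poly} and Lemma \ref{lower}, $q_k$ has degree $m-1$ and a positive leading coefficient. By \eqref{var}, $F(\cP_N)-\Phi'(N)\nu$ has variance $S(N)$. Lemma \ref{depois} then gives
$$\Var F(\cX_N)=S(N)+\Ot(N^{3/4}),$$
which proves the first formula.

By \eqref{der} and \eqref{crude}, $\Phi''(N)=\Ot(1/N)$. Take $\delta$ from Corollary \ref{poly} and $t=N^{1-\delta/2}$. Then
\begin{equation}\label{slope}
\Phi'(N)=\frac{\Phi(N+t)-\Phi(N)}t+\Ot(t/N)=(p_k+p_k')(\ln N)+\Ot(N^{-\delta/2}).
\end{equation}
Now \eqref{var} with $\beta=0$ gives the second formula.
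\end{proof}

For the limit theorems we use two known inequalities. In both, $\varsigma^2=\Var W>0$. The first is \cite[Theorem 1.1]{lps} after an application of H\"older's inequality.

\begin{proposition}\label{LPS}
Let $W=W(\cP_N)$ be square-integrable. Suppose that, for all $x,y$,
$$\|D_xW\|_4\le A,\qquad\|D_{xy}W\|_4\le A,\qquad N\int\|D_{xz}W\|_4\,d\mu(z)\le B.$$
Then $\mathsf d(W)\le5AB\sqrt N\,\varsigma^{-2}+A^3N\varsigma^{-3}$.
\end{proposition}

The second is \cite[Theorem 2.2]{cha}, with the variance of a conditional expectation of $T$ bounded by $\Var T$.

\begin{proposition}\label{Cha}
Let $X=(X_1,\dots,X_N)$ have independent coordinates, let $X'$ be an independent copy, and let $W=f(X)$ be square-integrable. Let $X^I$ be $X$ with the coordinates in $I$ taken from $X'$. For $j\notin I$ put $\partial_jf(X^I)=f(X^I)-f(X^{I\cup\{j\}})$, and define
$$T_I=\sum_{j\notin I}\partial_jf(X)\,\partial_jf(X^I),\qquad T=\frac12\sum_{I\subsetneq\{1,\dots,N\}}\frac{T_I}{\binom N{|I|}(N-|I|)} .$$
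Then $\mathsf d(W)\le\varsigma^{-2}\sqrt{\Var T}+\frac12\varsigma^{-3}\sum_j\E|\partial_jf(X)|^3$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $W=F(\cP_N)-\beta\nu$ with any $\beta=\Ot(1)$. By \eqref{var} and Lemma \ref{lower}, $\varsigma^2\ge cN$. By \eqref{crude}, Proposition \ref{LPS} applies with $A,B=\Ot(1)$. Hence
\begin{equation}\label{clt}
\mathsf d\bigl(F(\cP_N)-\beta\nu\bigr)=\Ot(N^{-1/2}).
\end{equation}
The Poisson case of the theorem is $\beta=0$.

Let $W=F(\cX_N)$. Again $\varsigma^2\ge cN$, by Theorem \ref{t3}. Fix $I$, and resample one of the $2N$ variables in $T_I$, changing its value from $y$ to $y'$. By \eqref{crude}, the following holds with overwhelming probability. Every summand of $T_I$ is $\Ot(1)$. Apart from the summand with the index of the resampled variable, the $j$-th summand changes only if $X_j$ or $X_j'$ is a neighbour of $y$ or $y'$. There are $\Ot(1)$ such indices $j$.

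Thus $T_I$ changes by $\Ot(1)$, and the Efron--Stein inequality gives $\Var T_I=\Ot(N)$ uniformly in $I$. The weights in $T$ add up to at most $1+\ln N$, so $\Var T=\Ot(N)$. Also $\E|\partial_jf(X)|^3=\Ot(1)$. Proposition \ref{Cha} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Take $k=1$, $\beta=\Phi(N)/N$ and $W=F(\cP_N)-\beta\nu$. Then $\E W=0$. By \eqref{var}, \eqref{slope} and Corollary \ref{poly},
$$\Var W=N\bigl((p_1')^2+q_1\bigr)(\ln N)+O(N^{1-\delta}).$$
If $\nu>n$, then $\bar v=2\beta+2W/\nu$. With overwhelming probability $1/\nu-1/N=\Ot(N^{-3/2})$. Hence
$$\|\bar v-2\beta-2W/N\|_2=\Ot(1/N).$$
The standard deviation of $W/N$ is at least $cN^{-1/2}$. The three assertions now follow from $\beta=p_1(\ln N)+O(N^{-\delta})$, the formula for $\Var W$, and \eqref{clt}.
\end{proof}

\section*{Appendix. Geometry of caps}

\begin{proof}[Proof of Lemma \ref{box}]
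Write $\ell(p)=c_0+\sum_iw_i\langle p_i,u_i\rangle$ with $w_i\ge0$ and $u\in M$. Moving each $p_i$ to $u_i$ along a shortest arc does not decrease $\ell$, so the cap is connected.

Let $g=(x+y+z)/3$, so that $\ell(g)\ge0$. For each $i$,
$$1-|g_i|^2=\tfrac19\bigl(|x_i-y_i|^2+|x_i-z_i|^2+|y_i-z_i|^2\bigr)\ge\Bigl(\frac{2s_i}{3\pi}\Bigr)^2 .$$
Therefore the open spherical ball $\{p_i:\langle p_i,u_i\rangle>\langle g_i,u_i\rangle\}$ has radius at least
$$\arccos|g_i|\ge\sqrt{1-|g_i|^2}>s_i/5 .$$
Its closure contains one of $x_i,y_i,z_i$. So it contains an open ball of radius $s_i/5$ whose closure contains that point. This smaller ball lies in $B(x_i,2s_i)$ and contains a standard ball of level $\lfloor\log_2s_i\rfloor$.

On the product of these balls $\ell>\ell(g)\ge0$, unless all $w_i$ vanish, in which case $\ell$ is a positive constant. The last two assertions of the lemma hold because a ball of radius $s\le\pi$ in $S^{d_i}$ has measure between $cs^{d_i}$ and $Cs^{d_i}$.
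\end{proof}

\begin{proof}[Proof of Lemma \ref{slab}]
Let $\ell$ have unit gradient and vanish on $H$. In some block $i$ the gradient has norm at least $m^{-1/2}$. Fix the other blocks of $z$. For every $r_i\in[0,\pi]$, the image of $\{|z_i|\le1\}$ under the $i$-th block of $\Psi_r$ lies in no hyperplane of $\mathbb E^{d_i+1}$. By compactness, the oscillation of $\ell\circ\Psi_r$ on $\{|z_i|\le1\}$ is at least $c$.

On the sphere $S^{d_i}$ this function has the form $c_0+w\cos\rho$, where $w>0$ and $\rho$ is the distance to some point. The condition $|z_i|\le L$ describes a ball $B$ of radius $s=\min(\pi,Lr_i)$. On $B$ the variable $\rho$ runs through an interval $I'\subset[0,\pi]$ of length at most $2s$, and $w\int_{I'}\sin\rho\,d\rho\ge c$. The condition $|\ell|\le h$ selects a subinterval $I$ with $w\int_I\sin\rho\,d\rho\le2h$.

The interval $I$ is the image of $I'$ under a homothety with ratio $|I|/|I'|$ and centre in $I$. As the sine is concave and nonnegative on $I'$,
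$$\int_I\sin\rho\,d\rho\ge\Bigl(\frac{|I|}{|I'|}\Bigr)^2\int_{I'}\sin\rho\,d\rho .$$
Thus $|I|\le Csh^{1/2}$. Each level set of $\rho$ meets $B$ in $(d_i-1)$-dimensional measure at most $Cs^{d_i-1}$. So $B\cap\{|\ell|\le h\}$ has measure at most $Cs^{d_i}h^{1/2}$. Divide by $r_i^{d_i}$ and integrate over the other blocks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{circuit}]
The $n$ coordinates of $\Psi_0$ are analytic and linearly independent on the connected manifold $S^{d-1}\subset\R^d$. Hence, for almost all $z^1,\dots,z^{n-1}\in S^{d-1}$, the vectors $\Psi_0(z^j)$ are linearly independent and the vectors $(|z_i^j|^2)_{i=1}^m$ span $\R^m$. Since $n-1\ge d+1$, we may also require that the origin be an interior point of $\conv\{z^j\}$. Write $\sum_j\alpha_jz^j=0$ with $\alpha_j>0$ and $\sum_j\alpha_j=1$.

Take a nonzero form $\langle a,z\rangle+\sum_ib_i|z_i|^2$ that vanishes at all the $z^j$. The spanning condition gives $a\ne0$. It also shows that the numbers $h_i=\sum_j\alpha_j|z_i^j|^2$ are positive. Moreover, $\sum h_i=1$ and $\sum b_ih_i=0$.

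Choose $p\in S^{d-1}$ with $|p_i|^2=h_i$ for all $i$ and $\langle a,p\rangle\ne0$. Then
$$\tfrac12\Psi_0(p)+\tfrac12\Psi_0(-p)=\sum_j\alpha_j\Psi_0(z^j).$$
The form does not vanish at $p$, so $\Psi_0(p),\Psi_0(z^1),\dots,\Psi_0(z^{n-1})$ are linearly independent. The displayed affine dependence is therefore the only one, up to a factor. None of its coefficients is zero, so any $n$ of the $n+1$ points are affinely independent.

Finally, all blocks of $p$ are nonzero. A translation followed by rotations and dilations of the blocks takes $(-p,p)$ to $(0,e)$, and the unit ball to an ellipsoid $\cE$. This map acts on the points $\Psi_0(z)$ by an invertible affine transformation, so it preserves the required properties.
\end{proof}

\end{document}
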